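\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\prim}{\mathrm{prim}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\begin{document}

\begin{center}
{\LARGE\bf Hodge cycles of least discriminant\\[1mm] on Fermat varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the least discriminant of a non-trivial integral Hodge cycle on the Fermat variety of even dimension $n$ and degree $d$, when $d$ is a prime, the square of a prime, $8$, or large with respect to $n$. It equals $(d-1)^{\frac n2+1}$ and is attained only by linear cycles. For large $d$ we also find the shortest primitive Hodge cycles. This extends to Fermat varieties of arbitrary even dimension the sharp bounds known for cubic fourfolds (Voisin, Hassett) and for surfaces (Feyzbakhsh and Thomas). In every degree we prove the lower bound $(d/2)^{\frac n2+1}$.
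\end{abstract}

\section{Introduction}

Let $X\subseteq\PP^{n+1}$ be a smooth complex hypersurface of degree $d\ge3$ and even dimension $n\ge 2$. Let $h\in H^n(X,\Z)$ be the class of a linear section of codimension $\frac n2$. By a \emph{Hodge cycle} we mean an integral class $\lambda$ of type $(\frac n2,\frac n2)$, and we call it \emph{non-trivial} if $\lambda_\prim\ne0$. Its \emph{discriminant} is
\[
\Delta(\lambda):=(-1)^{\frac n2}\bigl(d\,\lambda^2-(\lambda\cdot h)^2\bigr)=(-1)^{\frac n2}\,d\,(\lambda_\prim)^2 .
\]
This integer is constant along the Hodge locus of $\lambda$, and the Hodge--Riemann relations say that it is positive for non-trivial $\lambda$. How small can it be? Topology alone allows small values, since a vanishing cycle has discriminant $2d$ in every dimension. The simplest algebraic cycles are much longer. If $P,P'\subseteq X$ are \emph{linear cycles}, i.e.\ linear subspaces of dimension $\frac n2$, and $l=\dim(P\cap P')\ge-1$, then
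\begin{equation}\label{inter}
[P]\cdot[P']=\frac{1-(1-d)^{l+1}}{d},\qquad\text{and so}\qquad \Delta([P])=(d-1)^{\frac n2+1}
\end{equation}
(see for instance \cite[\S3.1]{AMV}).

For $n=2$ a Hodge cycle is the class of a line bundle. Applying wall-crossing to this line bundle, Feyzbakhsh and Thomas \cite{FT} proved that for $d\ge10$ every non-zero primitive Hodge cycle satisfies $\lambda^2\le-2(d-2)$. The difference of two skew lines attains the bound. For cubic fourfolds, the work of Voisin \cite{Vo} and Hassett \cite{Ha} gives $\Delta(\lambda)\ge8$, and the value $8$ corresponds to the cubics containing a plane.

In general neither line bundles nor a Torelli theorem are available, and the question is already of interest at the Fermat variety. There it is a shortest vector problem, of the kind raised by the tadpole bound for flux vacua \cite{BGWW,BFLV}. For the flux lattice of the Fermat cubic in nine variables, the corresponding problem was solved in \cite{BBS}, and again in \cite{NG} by means of divisibility in $\Z[\zeta_3]$. As far as we know, no sharp bound was available in arbitrary dimension. What is known is an infinitesimal analogue. Movasati \cite{Mo} showed that linear cycles minimize the codimension of the tangent space to the Hodge locus at the Fermat point, and Villaflor \cite{Vi} showed that this property characterizes them up to scale for $d\ne3,4,6$. The characterization fails in those three degrees \cite{DV}. Our main result says that linear cycles also minimize the discriminant.

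\begin{thm}\label{main}
Let $X$ be the Fermat variety of even dimension $n\ge2$ and degree $d\ge3$. Assume that
\begin{itemize}
\item[(i)] $d$ is a prime, the square of a prime, or $8$; or
\item[(ii)] $d\ge d_0(n)$, where $d_0(n)$ is a constant depending only on $n$.
\end{itemize}
Then every non-trivial Hodge cycle $\lambda$ on $X$ satisfies
\[
\Delta(\lambda)\ge(d-1)^{\frac n2+1}.
\]
Equality holds if and only if $\lambda\in\pm[P]+\Z h$ for some linear cycle $P\subseteq X$.
\end{thm}

In particular, in these degrees a Hodge cycle with the degree and the self-intersection of a linear cycle is the class of a linear cycle. We do not assume that $\lambda$ is algebraic. Case (ii) is a consequence of the following description of all short Hodge cycles.

\begin{thm}\label{short}
For every even $n\ge2$ and every integer $k\ge0$ there is a constant $d_0(n,k)$ with the following property. On the Fermat variety of dimension $n$ and degree $d\ge d_0(n,k)$, every Hodge cycle with $\Delta(\lambda)\le(k+\frac12)\,d^{\frac n2+1}$ is congruent modulo $\Z h$ to a sum of at most $k$ classes of the form $\pm[P]$, with $P$ a linear cycle.
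\end{thm}

It also yields the higher dimensional form of the bound of Feyzbakhsh and Thomas at the Fermat variety.

\begin{thm}\label{primitive}
Let $X$ be the Fermat variety of even dimension $n\ge2$ and degree $d$ large with respect to $n$. Every non-zero Hodge cycle with $\lambda\cdot h=0$ satisfies
\[
(-1)^{\frac n2}\lambda^2\ge2(d-2)(d-1)^{\frac n2-1}.
\]
Equality holds if and only if $\lambda=[P]-[P']$ for two linear cycles with $\dim(P\cap P')=\frac n2-2$.
\end{thm}

Let us explain the proof of Theorem \ref{main}(i). The discriminant is a sum of positive weights, one for each character of the diagonal symmetry group that occurs in $\lambda_\prim$. Using the Hodge condition and Newton interpolation, we show that these weights are algebraic integers. It would therefore suffice to know that $(d-1)^{\frac n2+1}$ characters occur. This is false in general. However, when $d$ is a prime power, a leading monomial modulo $1-\zeta_d$ shows that few characters can occur only if all weights are divisible by a high power of $1-\zeta_d$. In the degrees of (i) the divisibility more than makes up for the missing characters. The same kind of balance governs the minimum of the Barnes--Wall lattices \cite{BW}. Our count of monomials is the footprint form of the Alon--F\"uredi bound \cite{AF}. In the Jacobian ring, such a count is the basis of the estimates in \cite{Mo} and \cite[\S3]{Vi}. Gr\"obner bases modulo $p$ were applied to the homology of Fermat varieties in \cite{DS}.

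In \S\ref{secdisc} we express $\Delta(\lambda)$ through the intersection numbers of $\lambda$ with the vanishing cycles. In \S\ref{secprel} we treat the cycles that have the symmetries of a linear cycle, and prove a weaker bound valid in all degrees. Theorem \ref{main}(i) is proved in \S\ref{secmain}. In \S\ref{secchar} we count Hodge characters, and in \S\ref{seclarge} we deduce the results for large degree. In \S\ref{secfinal} we state what remains open.

\section{The discriminant in terms of vanishing cycles}\label{secdisc}

From now on $N:=n+2$, $r:=\frac n2+1$, $\zeta:=e^{2\pi\sqrt{-1}/d}$ and
\[
X:=\{x_1^d+\cdots+x_N^d=0\}.
\]
We identify homology and cohomology by Poincar\'e duality. The group $G:=(\Z/d)^N$ acts on $X$ by multiplying the coordinates by powers of $\zeta$. The action factors through the quotient $\bar G$ of $G$ by the diagonal. We identify a function $f$ on $G$ with the element $\sum_gf(g)t^g$ of the group ring, and we write $\hat f(a):=\sum_gf(g)\zeta^{a\cdot g}$ for its value at $t=\zeta^a:=(\zeta^{a_1},\ldots,\zeta^{a_N})$. Let
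\[
E:=\{1,\ldots,d-1\},\qquad |a|:=a_1+\cdots+a_N\quad\text{for }a\in E^N.
\]
We need the following classical facts.

\begin{prop}[{\cite{Ph}, \cite[\S2]{Lo}, \cite{Sh}}]\label{pham}
The lattice $h^\perp\subseteq H^n(X,\Z)$ is generated over $\Z[\bar G]$ by a vanishing cycle $\delta$ such that
\[
\sum_{g\in\bar G}(\delta\cdot g\delta)\,t^g=(-1)^{\frac n2}\prod_{i=1}^N(1-t_i)\quad\text{in }\Z[\bar G].
\]
The characters of $G$ occurring in $h^\perp\otimes\C$ are the $a\in E^N$ with $d$ dividing $|a|$. Each eigenspace is a line of pure Hodge type, and this type is $(\frac n2,\frac n2)$ if and only if $|a|=rd$.
\end{prop}

\begin{dfn}
To a Hodge cycle $\lambda$ we attach the function
\[
f=f_\lambda:G\to\Z,\qquad f(g):=\lambda\cdot g\delta,
\]
and its \emph{spectrum} $S:=\{a:\hat f(a)\ne0\}\subseteq E^N$. The \emph{weight} of $a\in E^N$ is
\[
w(a):=\frac{|\hat f(a)|^2}{d^N\prod_i|1-\zeta^{a_i}|}.
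\]
\end{dfn}

The function $f_\lambda$ determines $\lambda_\prim$. It therefore determines $\lambda$ modulo $\Z h$, because $h\cdot[P]=1$ for a linear cycle $P$. By Proposition \ref{pham},
\begin{equation}\label{level}
|a|=rd\qquad\text{for all }a\in S.
\end{equation}
Since $f$ has integer values, $S$ is stable under multiplication by $(\Z/d)^\times$. From \eqref{level} and $1-\zeta^{a_i}=-\sqrt{-1}\,e^{\pi\sqrt{-1}a_i/d}|1-\zeta^{a_i}|$ we get
\begin{equation}\label{positive}
\prod_i(1-\zeta^{a_i})=\prod_i|1-\zeta^{a_i}|\qquad\text{for all }a\in S.
\end{equation}

\begin{prop}\label{sum}
Every Hodge cycle satisfies $\Delta(\lambda)=\sum_{a\in S}w(a)$. In particular
\begin{equation}\label{ltwo}
\sum_{g\in G}|f(g)|\le\sum_{g\in G}f(g)^2\le2^N\Delta(\lambda).
\end{equation}
\end{prop}

\begin{proof}
Write $\lambda_\prim=b\,\delta$ with $b=\sum b_gt^g\in\Q[\bar G]$. The element $\bar f:=\sum_{g\in\bar G}f(g)t^g$ depends $\Q[\bar G]$-linearly on $\lambda_\prim$, so $\bar f=(-1)^{\frac n2}b\prod_i(1-t_i)$. For $a\in S$ we have $\bar f(\zeta^a)=\hat f(a)/d$, and $\bar f$ vanishes at the other characters of $\bar G$. Parseval's identity on $\bar G$ and \eqref{positive} give
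\[
(\lambda_\prim)^2=\sum_{g\in\bar G}b_gf(g)=d^{1-N}\sum_{a\in S}\overline{b(\zeta^a)}\,\bar f(\zeta^a)=\frac{(-1)^{\frac n2}}{d}\sum_{a\in S}w(a).
\]
For \eqref{ltwo}, use Parseval's identity on $G$ and $|1-\zeta^{a_i}|\le2$.
\end{proof}

\section{Preliminaries about group rings}\label{secprel}

Let $\Phi(t):=1+t+\cdots+t^{d-1}$ and
\[
\Lambda_k:=\Z[t_1,\ldots,t_k]/\langle\Phi(t_1),\ldots,\Phi(t_k)\rangle .
\]
Evaluation at the points $\zeta^a$ identifies $\Lambda_k\otimes\C$ with the algebra of functions on $E^k$. The annihilator of $\Phi(t)$ in $\Z[\Z/d]$ is generated by $1-t$, and it is a direct summand as an abelian group. Hence an element of $\Z[(\Z/d)^k]$ that vanishes at all characters outside $E^k$ can be written as $u\prod_i(1-t_i)$, for a unique $u\in\Lambda_k$.

\begin{prop}\label{cut}
For $u\in\Lambda_k$ put $\|u\|^2:=\sum_{a\in E^k}|u(\zeta^a)|^2$. If $u\neq0$, then $\|u\|^2\ge(d-1)^k$, with equality if and only if $\pm u$ is a monomial.
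\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Write $u=\sum_{g=0}^{d-1}u_gt_k^g$ with $u_g\in\Lambda_{k-1}$. By Parseval's identity,
\[
\|u\|^2=d\sum_g\|u_g\|^2-\Bigl\|\sum_gu_g\Bigr\|^2=\sum_{g<g'}\|u_g-u_{g'}\|^2.
\]
As $u\ne0$, the $u_g$ are not all equal. So at least $d-1$ of the differences are non-zero, with equality only if all the $u_g$ but one coincide. In that case $u=u't_k^g$ with $u'\in\Lambda_{k-1}$. Both claims now follow from the induction hypothesis.
\end{proof}

\begin{dfn}
A \emph{matching} $m$ is a partition of $\{1,\ldots,N\}$ into $r$ pairs $\{i_1<j_1\},\ldots,\{i_r<j_r\}$. We let $K_m$ be the kernel of
\[
p_m:G\to(\Z/d)^r,\qquad g\mapsto(g_{i_1}-g_{j_1},\ldots,g_{i_r}-g_{j_r}).
\]
The characters trivial on $K_m$ form the group $K_m^\perp=\{a:a_{i_l}+a_{j_l}\equiv0\text{ for all }l\}$. We write $z_1,\ldots,z_r$ for the variables of the group ring of $(\Z/d)^r$.
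\end{dfn}

Both $K_m$ and $K_m^\perp$ have order $d^r$. The union of two different matchings is a graph with at most $r-1$ components, so
\begin{equation}\label{twomatch}
\#(K_m\cap K_{m'})\le d^{r-1},\qquad \#(K_m^\perp\cap K_{m'}^\perp)\le d^{r-1}\qquad\text{for }m\ne m'.
\end{equation}
If $F$ is a function on $(\Z/d)^r$, the Fourier transform of $F\circ p_m$ is supported on $K_m^\perp$. Its value at $a\in K_m^\perp$ is $d^r\hat F(a')$, where $a':=(a_{i_1},\ldots,a_{i_r})$. Thus, at any $a\in K_m^\perp\cap E^N$ where $\hat f$ agrees with this transform,
\begin{equation}\label{wmatch}
w(a)=\frac{|\hat F(a')|^2}{\prod_{l=1}^r|1-\zeta^{a'_l}|^2}.
\end{equation}

\begin{prop}\label{onematch}
Let $m$ be a matching.
\begin{itemize}
\item[(i)] Every function $\bigl(z^g\prod_l(1-z_l)\bigr)\circ p_m$ equals $\pm f_{[P]}$ for some linear cycle $P$.
\item[(ii)] In every degree $d\geq 3$, the conclusion of Theorem \ref{main} holds for the non-trivial Hodge cycles with $S\subseteq K_m^\perp$.
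\end{itemize}
\end{prop}

\begin{proof}
If $S\subseteq K_m^\perp$, then $f_\lambda$ is $K_m$-invariant. Since $S\subseteq E^N$, it follows that $f_\lambda=\bigl(u\prod_l(1-z_l)\bigr)\circ p_m$ with $u\in\Lambda_r$. By \eqref{wmatch} we have $\Delta(\lambda)=\|u\|^2$. Proposition \ref{cut} gives $\Delta(\lambda)\ge(d-1)^r$, with equality exactly when $\pm u$ is a monomial.

Choose $\xi$ with $\xi^d=-1$. The linear cycle $\{x_{i_l}=\xi x_{j_l}\text{ for all }l\}$ is stable under $K_m$ and has discriminant $(d-1)^r$ by \eqref{inter}. So its element $u$ is a monomial up to sign, and its translates under $G$ give all the monomials. This proves (i) and (ii).
\end{proof}

The next estimate holds without any hypothesis on the degree. In one variable, the count in its proof is the BCH bound of coding theory.

\begin{prop}\label{alld}
For all $d\ge3$, every non-trivial Hodge cycle on $X$ satisfies $\Delta(\lambda)\ge(d/2)^{\frac n2+1}$.
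\end{prop}

\begin{proof}
Let $f\ne0$ be a complex function on $(\Z/d)^k$ with spectrum in $E^k$, and let $\alpha$ be the lexicographically largest element of its spectrum. We claim that $f$ has at least $\prod_i(d+1-\alpha_i)$ non-zero values. For $k=1$, the function $\zeta^gf(g)$ is a polynomial of degree $\alpha-1$ in $\zeta^{-g}$, and the claim follows. For $k>1$, apply induction to $f'(g'):=\sum_{g_1}f(g_1,g')\zeta^{\alpha_1g_1}$, whose spectrum has largest element $(\alpha_2,\ldots,\alpha_k)$. Then apply the case $k=1$ to $f(\cdot,g')$ for each $g'$ with $f'(g')\ne0$.

Now take $f=f_\lambda$. By \eqref{level} the mean of the $\alpha_i$ is $d/2$. The function $\log(d+1-x)$ is concave on $[1,d-1]$, so $\prod_i(d+1-\alpha_i)\ge(2d)^r$. We conclude by \eqref{ltwo}.
\end{proof}

\section{Proof of Theorem \ref{main}(i)}\label{secmain}

Fix a non-trivial Hodge cycle $\lambda$ and write $f_\lambda=\psi\prod_i(1-t_i)$ with $\psi\in\Lambda_N$. The spectrum $S$ is the support of $\psi$ in $E^N$. For $s\in E^N$ consider the Newton polynomial
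\[
Q_s(t):=\prod_{i=1}^N\ \prod_{c=s_i+1}^{d-1}(t_i-\zeta^c).
\]
Its factor in $t_i$ is monic of degree $d-1-s_i$. Hence there is a unique expansion
\begin{equation}\label{newton}
\psi=\sum_{s\in E^N}c_sQ_s,\qquad c_s\in\Z[\zeta].
\end{equation}
For $a\in E^N$ put $\bar a:=(d-a_1,\ldots,d-a_N)$.

\begin{prop}\label{integral}
We have $c_s=0$ whenever $|s|>rd$. For $a\in S$, the weight $w(a)$ equals $c_ac_{\bar a}$ times a root of unity. The product $\prod_{a\in S}w(a)$ is a positive rational integer.
\end{prop}

\begin{proof}
For $a\in E^N$ we have $Q_s(\zeta^a)\ne0$ if and only if $a_i\le s_i$ for all $i$. Choose $s$ with $c_s\ne0$ and $|s|$ maximal. Then $\psi(\zeta^s)=c_sQ_s(\zeta^s)\ne0$, so $s\in S$ and $|s|=rd$. This proves the first claim. It follows that $\psi(\zeta^a)=c_aQ_a(\zeta^a)$ for all $a\in S$.

By \eqref{positive}, for $a\in S$ we have
\begin{equation}\label{walg}
w(a)=d^{-N}\,\psi(\zeta^a)\,\psi(\zeta^{\bar a})\prod_i(1-\zeta^{a_i}).
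\end{equation}
Up to a root of unity, the $i$-th factor of $Q_a(\zeta^a)Q_{\bar a}(\zeta^{\bar a})\prod_i(1-\zeta^{a_i})$ is
\[
\prod_{k=1}^{d-1-a_i}(1-\zeta^k)\cdot\prod_{k=1}^{a_i}(1-\zeta^{-k})=\prod_{k=1}^{d-1}(1-\zeta^k)=d.
\]
This proves the second claim. Finally, \eqref{walg} shows that the Galois group of $\Q(\zeta)$ permutes the weights $w(a)$, $a\in S$, and these are positive algebraic integers.
\end{proof}

For the rest of this section $d$ is a power of a prime $p$. The element $\varpi:=1-\zeta$ generates a prime ideal of $\Z[\zeta]$ of norm $p$. Let $v$ be its valuation, with $v(\varpi)=1$, and define
\begin{equation}\label{defe}
e:=\min_{s\in E^N}\bigl(v(c_s)+rd-|s|\bigr).
\end{equation}
Proposition \ref{integral} gives $e\ge0$. This number controls both the size of the weights and the size of the spectrum. Indeed, $v(c_a)\ge e$ for all $a\in S$, so the integer $\prod_{a\in S}w(a)$ is divisible by $\varpi^{2e\#S}$. Taking norms and using the inequality of arithmetic and geometric means, we obtain
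\begin{equation}\label{amgm}
\Delta(\lambda)\ge\#S\cdot p^{2e/\varphi(d)},
\end{equation}
where $\varphi$ is Euler's function.

For $s\in E^N$ let $j(s):=(d-1-s_1,\ldots,d-1-s_N)$. Among the indices attaining the minimum in \eqref{defe}, let $\sigma$ be the one for which $j(\sigma)$ is largest in the graded lexicographic order.

\begin{prop}\label{footprint}
We have
\[
\#S\ \ge\ \prod_{i=1}^N\sigma_i\ \ge\ (d-1)^{\,r-\frac e{d-2}}.
\]
If the second inequality is an equality, then every $\sigma_i$ is $1$ or $d-1$.
\end{prop}

\begin{proof}
Substitute $t_i=1-\varpi y_i$. The point $t_i=\zeta^c$ becomes $y_i=[c]:=1+\zeta+\cdots+\zeta^{c-1}$, and
\[
Q_s=(-\varpi)^{N(d-1)-|s|}\prod_i\ \prod_{c=s_i+1}^{d-1}(y_i-[c]).
\]
Let $\psi'$ be the right hand side of \eqref{newton} divided by $\varpi^{N(d-1)-rd+e}$. By \eqref{defe} it lies in $\Z[\zeta][y]$, and the terms that survive modulo $\varpi$ are those attaining the minimum. Hence the reduction of $\psi'$ has graded lexicographic leading monomial $y^{j(\sigma)}$.

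Let $R$ be the quotient of $\Z[\zeta][y]$ by the monic polynomials $\prod_{c=1}^{d-1}(y_i-[c])$, for $i=1,\ldots,N$. It is free over $\Z[\zeta]$ on the monomials with all exponents at most $d-2$, and $R\otimes\Q$ is the algebra of $\Q(\zeta)$-valued functions on $E^N$. Consider the elements
\[
y^\beta\psi',\qquad 0\le\beta_i\le\sigma_i-1.
\]
Modulo $\varpi$ their leading monomials $y^{\beta+j(\sigma)}$ are distinct members of this basis. Reducing the other terms by the relations of $R$ only produces smaller monomials. So these elements are linearly independent in $R/\varpi R$, and hence in $R\otimes\Q$. They are all supported on $S$, which proves the first inequality.

By concavity, $\log x\ge\frac{x-1}{d-2}\log(d-1)$ on $[1,d-1]$, with equality only at the endpoints. Moreover $|\sigma|=rd+v(c_\sigma)-e\ge rd-e$, so $\sum_i(\sigma_i-1)\ge r(d-2)-e$. The remaining claims follow.
\end{proof}

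\begin{proof}[Proof of Theorem \ref{main}(i)]
Combining \eqref{amgm} with Proposition \ref{footprint}, we get
\begin{equation}\label{kappa}
\Delta(\lambda)\ge(d-1)^r\kappa^e,\qquad\text{where }\ \kappa:=p^{2/\varphi(d)}(d-1)^{-1/(d-2)}.
\end{equation}
We have $\kappa>1$ in all the degrees under consideration. For $d=p\ge3$ this is because $\frac2{p-1}\ge\frac1{p-2}$. For $d=p^2$ it is because $\varphi(d)\le d-2$. For $d=8$ we have $\kappa^6=8/7$. This proves the inequality. Linear cycles attain it by \eqref{inter}.

Assume now that $\Delta(\lambda)=(d-1)^r$. Then $e=0$, $\#S=(d-1)^r$, and every $\sigma_i$ is $1$ or $d-1$. The indices attaining the minimum in \eqref{defe} are those with $|s|=rd$ and $v(c_s)=0$. In particular $|\sigma|=rd$, so the sets
\[
A:=\{i:\sigma_i=d-1\},\qquad B:=\{i:\sigma_i=1\}
\]
both have $r$ elements. By Proposition \ref{onematch}, it is enough to find a matching $m$ with $S\subseteq K_m^\perp$.

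\medskip
\noindent\textbf{Step 1.} Let $\Lambda_A\subseteq\Lambda_N$ be the subring generated by the $t_i$ with $i\in A$. We claim that multiplication by $\psi$ gives an injection
\begin{equation}\label{inj}
\Lambda_A/p\Lambda_A\longrightarrow\Lambda_N/p\Lambda_N.
\end{equation}
Put $\tau_i:=t_i-1$. Then $\Lambda_N/p\Lambda_N=\mathbb F_p[\tau]/\langle\tau_1^{d-1},\ldots,\tau_N^{d-1}\rangle$, and \eqref{newton} reduces modulo $\varpi$ to $\psi\equiv\sum_sc_s\tau^{j(s)}$. The terms of lowest degree are those with $|s|=rd$, and the lexicographically largest of them is $\tau^{j(\sigma)}=\prod_{i\in B}\tau_i^{d-2}$. Its products with the basis monomials of $\Lambda_A/p\Lambda_A$ are non-zero and distinct. This proves the claim.

The ring $\Lambda_A$ has rank $(d-1)^r$, and the ideal $\Lambda_N\psi$ has rank $\#S=(d-1)^r$. Therefore $\Lambda_A\psi\otimes\Q=\Lambda_N\psi\otimes\Q$. Thus every function on $S$ depends only on the coordinates in $A$. The projection $S\to E^A$ is then injective, and by counting it is bijective.

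\medskip
\noindent\textbf{Step 2.} Fix $l\in B$. By Step 1, $t_l\psi=u\psi$ for some $u\in\Lambda_A\otimes\Q$. The injectivity of \eqref{inj} shows that the denominators of $u$ are prime to $p$. On the other hand, the value of $u$ at the projection of $a\in S$ is $\zeta^{a_l}$. So all values of $u$ on $E^A$ are roots of unity, and Fourier inversion gives $d^ru\in\Lambda_A$. Hence $u\in\Lambda_A$ and $\|u\|^2=(d-1)^r$. By Proposition \ref{cut},
\[
u=\pm\prod_{i\in A}t_i^{\mu_{li}}\qquad\text{for some }\mu_{li}\in\Z/d.
\]

\noindent\textbf{Step 3.} By \eqref{level}, the element of $S$ with $a_i=d-1$ for all $i\in A$ has $a_l=1$ for all $l\in B$. Together with Step 2 this gives
\begin{equation}\label{affine}
a_l\equiv1-\sum_{i\in A}\mu_{li}(d-1-a_i)\pmod d\qquad\text{for all }a\in S,\ l\in B.
\end{equation}
Starting from that element, lower one coordinate $a_i$, $i\in A$, to $d-2$. By \eqref{level} exactly one coordinate in $B$ changes, say $a_{l(i)}$, and it becomes $2$. So $\mu_{li}=-1$ for $l=l(i)$, and $\mu_{li}=0$ otherwise.

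Suppose that $l(i)=l(i')$ with $i\ne i'$. Take $a\in S$ with $a_i=1$, $a_{i'}=d-2$, and all other coordinates in $A$ equal to $d-1$. Then \eqref{affine} gives $a_{l(i)}\equiv0$, which is impossible. Hence $i\mapsto l(i)$ is a bijection from $A$ to $B$, and \eqref{affine} reads $a_{l(i)}\equiv-a_i$. The pairs $\{i,l(i)\}$ form the required matching.
\end{proof}

\section{Hodge characters in large degree}\label{secchar}

A \emph{Hodge character} of degree $d$ is an element $a\in E^N$ such that $|ua|=rd$ for all $u\in(\Z/d)^\times$, where $ua$ is represented in $E^N$. The spectrum of a Hodge cycle consists of Hodge characters. We show that almost all of them come from matchings. The argument is the equidistribution of Galois orbits of torsion points, as in the theorems of Laurent \cite{La} and Bilu \cite{Bi}. The case we need is elementary, and we include its proof.

\begin{prop}\label{count}
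For fixed $n$, the number of Hodge characters of degree $d$ that lie in no $K_m^\perp$ is $O(d^{r-1})$.
\end{prop}

\begin{proof}
Let $\mathcal H\subseteq(\R/\Z)^N$ be the set of all points $a/d$, where $d$ is arbitrary and $a$ is a Hodge character of degree $d$. A \emph{torsion coset} is the translate of a closed connected subgroup by a torsion point. Finite unions of torsion cosets are stable under intersection and satisfy the descending chain condition. So there is a smallest such union containing $\mathcal H$. A coset of dimension at most $r-1$ has at most $d^{r-1}$ points killed by $d$. It is therefore enough to show the following: if $T=\theta+T_0$ is a maximal coset of this union and $\dim T\ge r$, then there is a matching $m$ such that $x_i+x_j=0$ on $T$ for all $\{i,j\}\in m$.

By minimality, $\mathcal H\cap T$ is not contained in finitely many proper torsion cosets of $T$. So we can choose points $\theta+y_\nu\in\mathcal H\cap T$ such that, for each non-trivial character $\chi$ of $T_0$, the order of $\chi(y_\nu)$ tends to infinity. Let $q$ be the order of the torsion point $\theta$. The finite sets
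\[
O_\nu:=\{\theta+uy_\nu:\ u\in\hat\Z^\times,\ u\equiv1\bmod q\}
\]
are contained in $\mathcal H\cap T$. For a root of unity $\omega$, the trace of $\omega$ from $\Q(\zeta_q,\omega)$ to $\Q(\zeta_q)$ has modulus at most $1$. Indeed it is a product, over the primes dividing the order of $\omega$, of factors each of which is zero or a root of unity. The degree of this extension tends to infinity with the order of $\omega$. Hence the mean of $\chi(uy_\nu)$ over $u$ tends to zero, and by Weyl's criterion the sets $O_\nu$ equidistribute in $T$.

Let $\rho(x):=\{x\}-\frac12$, where $\{x\}$ is the fractional part. The function $\sum_i\rho(x_i)$ vanishes on $\mathcal H$. It is bounded, and it is continuous almost everywhere on $T$, because no coordinate vanishes identically on $T$. Applying equidistribution to its square, we get
\[
\sum_{i=1}^N\rho(x_i)=0\qquad\text{almost everywhere on }T.
\]
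Write $x_i=\theta_i+\ell_i(y)$ with $y\in T_0$. The $\ell_i$ generate the character group of $T_0$. If $\ell_i\ne0$, then $\rho(x_i)$ has a non-zero Fourier series supported on the non-zero multiples of $\ell_i$. Group the indices with $\ell_i\ne0$ according to the line $\Q\ell_i$. The sum of the $\rho(x_i)$ over each group must vanish, so each group has at least two elements. There are at least $\dim T\ge r$ groups and only $2r$ indices. Thus the groups form a matching. On each pair $\{i,j\}$ we have $\rho(x_i)+\rho(x_j)=0$ almost everywhere, which gives $x_i+x_j=0$ on $T$.
\end{proof}

\section{Proof of Theorems \ref{short}, \ref{main}(ii) and \ref{primitive}}\label{seclarge}

\begin{proof}[Proof of Theorem \ref{short}]
Suppose that, for fixed $n$ and $k$, there are counterexamples $\lambda$ with $d\to\infty$. The implied constants below depend only on $n$ and $k$. Let $f=f_\lambda$. By \eqref{ltwo},
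\begin{equation}\label{lone}
\sum_{g\in G}|f(g)|=O(d^r).
\end{equation}

\noindent\textbf{Step 1.} We claim that for large $d$ there are integer valued functions $F_m$ on $(\Z/d)^r$, one for each matching, such that
\begin{equation}\label{decomp}
f=\sum_mF_m\circ p_m,\qquad \sum_g|F_m(g)|=O(1).
\end{equation}
Let $f_m$ be the function obtained by averaging $f$ over each coset of $K_m$. Its Fourier transform is the restriction of $\hat f$ to $K_m^\perp$. By Proposition \ref{count} and \eqref{twomatch}, the Fourier transform of $f-\sum_mf_m$ is supported on $O(d^{r-1})$ characters. By \eqref{lone} its values are $O(d^r)$. Since $\#G=d^{2r}$, Fourier inversion gives
\begin{equation}\label{approx}
f-\sum_mf_m=O(1/d)\qquad\text{uniformly on }G.
\end{equation}
Again by \eqref{lone}, the sum of $|f_m|$ over $G/K_m$ is $O(1)$. By \eqref{twomatch}, for $m'\ne m$ the mean of $|f_{m'}|$ over any coset of $K_m$ is then $O(1/d)$. So each coset of $K_m$ contains a point where $\sum_{m'\ne m}|f_{m'}|=O(1/d)$. Evaluating \eqref{approx} at this point, we see that the value of $f_m$ on the coset is within $O(1/d)$ of an integer.

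Define $F_m$ by rounding the values of $f_m$ to the nearest integers. Then $|F_m\circ p_m|\le2|f_m|$. The function $f-\sum_mF_m\circ p_m$ has integer values and is $O(1/d)$, so it vanishes for large $d$. This proves \eqref{decomp}.

\medskip
\noindent\textbf{Step 2.} The values and the sizes of the supports of the $F_m$ are bounded. After passing to a subsequence, we may label the points of each support so that the values are constant, and so that the difference of any two points is either represented by a fixed vector of $\Z^r$ or has distance to $d\Z^r$ tending to infinity. Collecting the points at bounded distance from each other, we get
\begin{equation}\label{cluster}
F_m=\sum_jz^{g_{m,j}}\,L_{m,j}(z).
\end{equation}
Here the $L_{m,j}\in\Z[z_1^{\pm1},\ldots,z_r^{\pm1}]$ do not depend on $d$, and for $j\ne j'$ the distance from $g_{m,j}-g_{m,j'}$ to $d\Z^r$ tends to infinity.

Let $\mathbb T:=(S^1)^r$, with its Haar probability measure, and let $\gamma$ be a continuous function on $\mathbb T$. The mean of $\gamma(z)z^g$ over the points of $\mathbb T$ of order dividing $d$ tends to $\int_{\mathbb T}\gamma$ if $g=0$. It tends to $0$ if the distance from $g$ to $d\Z^r$ tends to infinity. Both facts follow by approximating $\gamma$ uniformly with Laurent polynomials.

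Let $\eta:\mathbb T\to[0,1]$ be continuous and zero near each of the subtori $\{z_l=1\}$. At a character $a\in E^N$ that lies in $K_m^\perp$ and in no other $K_{m'}^\perp$, the weight $w(a)$ is given by \eqref{wmatch} with $F=F_m$. Proposition \ref{sum} therefore gives
\[
k+\frac12\ \ge\ \frac{\Delta(\lambda)}{d^r}\ \ge\ \sum_m\frac1{d^r}\sum_{a}\eta(\zeta^{a'})\frac{|\hat F_m(a')|^2}{\prod_l|1-\zeta^{a'_l}|^2},
\]
where the inner sum runs over these characters. For fixed $\eta$ the summands are bounded, and only $O(d^{r-1})$ elements of $K_m^\perp$ are left out. Insert \eqref{cluster} and let $d\to\infty$. The cross terms disappear. Letting then $\eta$ increase to $1$ off the subtori, we obtain
\begin{equation}\label{integralbound}
\sum_{m,j}\int_{\mathbb T}\frac{|L_{m,j}|^2}{\prod_l|1-z_l|^2}\ \le\ k+\frac12.
\end{equation}

\noindent\textbf{Step 3.} As these integrals are finite, each $L_{m,j}$ vanishes on every subtorus $\{z_l=1\}$. So $L_{m,j}=U_{m,j}\prod_l(1-z_l)$ for a Laurent polynomial $U_{m,j}$ with integer coefficients. The left hand side of \eqref{integralbound} is the sum of the squares of all coefficients of all the $U_{m,j}$. Hence the sum of their absolute values is at most $k$. By \eqref{decomp}, \eqref{cluster} and Proposition \ref{onematch}(i), $f_\lambda$ is a sum of at most $k$ functions $\pm f_{[P]}$. Since $f_\lambda$ determines $\lambda$ modulo $\Z h$, this contradicts the choice of $\lambda$.
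\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
If $\lambda$ is non-trivial and $\Delta(\lambda)\le(d-1)^r$, then Theorem \ref{short} with $k=1$ gives $\lambda\in\pm[P]+\Z h$. Such a class has discriminant exactly $(d-1)^r$ by \eqref{inter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primitive}]
Suppose that $(-1)^{\frac n2}\lambda^2\le2(d-2)(d-1)^{r-2}$. Then $\Delta(\lambda)<2d^r$, so Theorem \ref{short} gives
\[
\lambda=\varepsilon[P]+\varepsilon'[P']+ch,\qquad\varepsilon,\varepsilon'\in\{0,\pm1\},\quad c\in\Z.
\]
The condition $\lambda\cdot h=0$ reads $\varepsilon+\varepsilon'+cd=0$. Since $d\ge3$ and $\lambda\ne0$, we may assume that $\lambda=[P]-[P']$ with $P\ne P'$. Write $\dim(P\cap P')=\frac n2-j$, with $1\le j\le r$. By \eqref{inter},
\[
(-1)^{\frac n2}\lambda^2=\frac2d\Bigl((d-1)^r-(-1)^j(d-1)^{r-j}\Bigr).
\]
This is smallest exactly for $j=2$, where it equals $2(d-2)(d-1)^{r-2}$. The value $j=2$ occurs: change the root $\xi$ in two of the equations $x_{i_l}=\xi x_{j_l}$.
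\end{proof}

\section{Final comments}\label{secfinal}

In each dimension, Theorem \ref{main} leaves out finitely many degrees. The first ones not covered by (i) are $6$, $10$ and $12$, and our proof gives no explicit value for $d_0(n)$. In these degrees we do not prove the sharp bound, only the one in Proposition \ref{alld}. For the other prime powers \eqref{kappa} still holds, but with $\kappa<1$. When $d$ has two prime factors, there is no prime modulo which all $d$-th roots of unity coincide, and Proposition \ref{footprint} has no direct analogue. Proposition \ref{alld} is nevertheless enough to show that no primitive class of square $\pm2$, and so no vanishing cycle, is a Hodge cycle on the Fermat variety when $d^{\frac n2}>2^{\frac n2+2}$.

It is natural to ask whether $\Delta(\lambda)\ge(d-1)^{\frac n2+1}$ holds for the non-trivial Hodge cycles of every smooth hypersurface. Since the discriminant is a topological invariant, Theorem \ref{main} answers this, in the degrees it covers, for the cycles that remain Hodge along a deformation to the Fermat variety. Our arguments rely on the action of $G$, and the general question remains open.

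\end{document}
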